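\documentclass[onecolumn, manuscript]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\title{Spiraling and mixing faster than the Lyapunov rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mapping of the unit square that stretches displacements by $e^\sigma$
and turns them through an angle $\omega$ was used by Elyutin to show
numerically that spiraling of adjacent trajectories can speed up mixing.
We prove this effect for large $\sigma$. At $\omega=0$ the decay rate of
correlations of smooth variables is at most $\sigma$. For any
$\alpha<3/2$, and all $\omega$ outside a set of exponentially small
measure, it is at least $\alpha\sigma$, which is beyond the reach of the
spectral theory in spaces of bounded variation. We also derive explicit
asymptotic formulas for Elyutin's integral rate of mixing, which is close
to $2\sigma$ for a typical rotation, and for the response to
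perturbations.
\end{abstract}
\maketitle

\section{Introduction}

In a chaotic system with discrete time, $\mathbf x'=T(\mathbf x)$, a
small displacement between two trajectories is multiplied at each step by
the stability matrix. It grows at the Lyapunov rate $\sigma$ and may also
turn at some rate $\omega$. The two rates are independent parameters of
the following mapping of the square $Q=[0,1)^2$:
\begin{equation}\label{map}
T(\mathbf x)=\{A\mathbf x\},\qquad
A=\begin{pmatrix}a&b\\-b&a\end{pmatrix},\qquad
a=\beta\cos\omega,\quad b=\beta\sin\omega,\quad \beta=e^\sigma .
\end{equation}
Here $\mathbf x=(x,y)$, and the braces denote fractional parts. Elyutin
\cite{E04} found numerically that a small rotation makes this system mix
faster, and that rotation tends to lower its response to perturbations.

The mapping (\ref{map}) is now known as a rotational beta transformation.
Akiyama and Caalim \cite{AC} proved that for $\beta\ge3$ it has a unique
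absolutely continuous invariant probability measure $\mu$, and that $\mu$
is equivalent to the Lebesgue measure. (Their covering condition holds
for the unit square when $\beta\ge\sqrt2$.) Being unique, $\mu$ is
ergodic. We assume $\beta\ge32$ throughout and consider the correlation
functions
\begin{equation}
B_{fg}(n)=\mu(f\cdot g\circ T^n)-\mu(f)\mu(g).
\end{equation}
A variable is called smooth if it is the restriction to $Q$ of a
$C^\infty$ function on the plane; periodicity is not required. The
\emph{decay rate} $\Gamma$ is the supremum of the numbers $c$ such that
$B_{fg}(n)=O(e^{-cn})$ for all smooth $f,g$. The quantity computed in
\cite{E04}, which we call the \emph{integral rate}, is
\begin{equation}\label{gam}
\gamma=\ln\frac S{S-1},\qquad
S=\sum_{n\ge0}\frac{|B_{xx}(n)|}{B_{xx}(0)} .
\end{equation}

The existing theory stops at the rate $\sigma$. For expanding interval
maps observed through functions of bounded variation the mixing rate
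cannot exceed the Lyapunov exponent \cite{CE04,SBJ13}. For
$x'=\{\beta x\}$ the transfer operator has still slower modes for an open
dense set of $\beta$ \cite{S24}, and sharp asymptotics of order
$\beta^{-n}$ are known for special algebraic $\beta$ \cite{CHS26}. In
several dimensions the bounds on the essential spectral radius in
\cite{S00,T10,BC23}, applied to (\ref{map}), do not go below
$e^{-\sigma}$. There is a reason for this. Butterley, Canestrari and
Castorrini \cite{BCC23} showed that a suitably nondegenerate
discontinuity forces a lower bound on this radius in every invariant
Banach space that contains the smooth functions and whose norm dominates
that of bounded variation. For a piecewise similarity their bound is
$e^{-\sigma}$. They ask how such bounds are related to the correlations
of smooth variables.

We show that spiraling carries the correlations past this limit.

\medskip\noindent
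\textbf{Theorem.} \emph{Let $1<\alpha<3/2$ and
$0<\varepsilon<3/2-\alpha$. For every sufficiently large $\sigma$ there
is a set $E\subset[0,2\pi)$ of measure at most
$e^{-(3/2-\alpha-\varepsilon)\sigma}$ such that for $\omega\notin E$, all
smooth $f,g$ and all $n\ge1$}
\begin{equation}\label{main}
|B_{fg}(n)|\le C_{fg}\,e^{-\alpha\sigma n},
\end{equation}
\emph{with $C_{fg}$ independent of $\sigma$, $\omega$ and $n$. In
particular, $\Gamma\ge\alpha\sigma$.}
\medskip

The proof occupies Sections \ref{wave}--\ref{decay}. It uses the
expansion in Fourier-space paths \cite{RRW81} and a dyadic decomposition
of frequencies, as in \cite{BT07}. Two older ideas lie behind it. The
Fourier transform of a polygon decays faster on average over directions
than along the normals to its sides \cite{BCT97}, and transversality for
typical parameters improves spectral estimates, as Tsujii showed for
semiflows \cite{T08}. In Sections \ref{integral} and \ref{response} the
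same estimates give $\gamma$ and the response amplitude explicitly.

\section{Two examples of slow mixing}

We first take $\omega=0$. Then $x$ evolves by $x'=\{\beta x\}$, with the
invariant density \cite{P60}
\begin{equation}\label{parry}
h=h_*\sum_{i\ge0}\beta^{-i}\mathbf 1_{[0,t_i)},\qquad
t_0=1,\quad t_{i+1}=\{\beta t_i\},\quad 1-\beta^{-1}\le h_*\le1 .
\end{equation}
We claim that
\begin{equation}\label{slow}
\Gamma\le\sigma,\qquad \gamma\le\sigma+\ln4+O(e^{-\sigma})
\qquad(\omega=0).
\end{equation}

Let $\mathcal L$ be the transfer operator of this interval map, and let
$h_n$ be the part of (\ref{parry}) with $i\le2n$. Then
$\|h-h_n\|_{L^1}=O(\beta^{-2n})$. The function
$\mathcal L^n[(x-\mu(x))h_n]$ is linear between the points
$t_1,\dots,t_{3n}$, with the slope $\beta^{-n}\mathcal L^nh_n$. Rescale a
fixed smooth nonnegative bump to an interval of length $1/(3n+1)$ free of
these points, call the result $G_n$, and put $g_n=G_n'$. Integration by
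parts gives
\[
B_{xg_n}(n)=-\beta^{-n}\int_0^1G_nh\,dx+O(n\beta^{-2n}).
\]
For large $n$ this is at least $\mathrm{const}\cdot\beta^{-n}/n$ in
modulus, whereas each norm $\|g_n\|_{C^N}$ grows polynomially. If
$\sigma<c<\Gamma$, the uniform boundedness principle in $C^\infty[0,1]$
gives $|B_{xg}(n)|\le\mathrm{const}\cdot e^{-cn}\|g\|_{C^N}$ for some
$N$. This is a contradiction, so $\Gamma\le\sigma$.

Next let $\psi_1(t)=\{t\}-1/2$, and let $\psi_{i+1}$ be the periodic
primitive of $\psi_i$ with zero mean. Both the supremum and the variation
of $h-1$ are $O(\beta^{-1})$. Hence $B_{xx}(0)=1/12+O(\beta^{-1})$, and
integration by parts gives
\[
B_{xx}(1)=\frac{\psi_2(\beta)+\psi_2(0)}{2\beta}+O(\beta^{-2})
\ge\frac1{48\beta}-O(\beta^{-2}),
\]
because $\psi_2(0)=1/12$ and $\psi_2\ge-1/24$. This proves the second
part of (\ref{slow}).

As the second example take a positive integer $a=b$, so that
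$\omega=\pi/4$. Now $\mu$ is the Lebesgue measure and
$T^8(\mathbf x)=\{\beta^8\mathbf x\}$. Thus $B_{xx}(8n)=\beta^{-8n}/12$
and again $\Gamma\le\sigma$. Exceptional angles therefore occur far from
$\omega=0$ as well.

\section{Spiraling of wave vectors}\label{wave}

Expand functions on $Q$ as
$G=\sum_{k\in\mathbb Z^2}\hat G(k)e^{2\pi\ii k\cdot\mathbf x}$.
Composition with $T$ replaces a wave vector $k$ by $Mk$, where
$M=A^{\mathsf T}$ stretches by $\beta$ and rotates by $\omega$. The new
wave is in general not periodic and has to be expanded again. For
$j\in\mathbb Z^2$ and $\langle j\rangle=1+|j|$, the operator
$G\mapsto\langle j\rangle^{-7}e^{\pi\ii j\cdot\mathbf x}\,G\circ T$ acts
on Fourier coefficients by
\begin{equation}\label{V}
(V_jv)(l)=\langle j\rangle^{-7}\sum_kv(k)
\int_Qe^{2\pi\ii(Mk+j/2-l)\cdot\mathbf x}\,d\mathbf x .
\end{equation}
It is bounded on $\ell^2$, since $T$ has finitely many affine branches.
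The evolution operator is $U=V_0$. The other $V_j$ will serve to insert
the variable $f$.

The kernel in (\ref{V}) decays slowly along the coordinate axes. A long
wave vector therefore returns to small values mostly when it lies near an
axis. We shall prove that rotation makes this event rare. Put
\[
\delta=\varepsilon/6,\qquad 1/p=1-\delta,\qquad\theta=1-2\delta,\qquad
s=p\theta<1 .
\]
From now on $\|\cdot\|$ is the $\ell^p$ norm, and $C$ denotes constants
that depend only on $\delta$. Closeness to a line is measured by the
weights
\[
W_u(k)=(1+|u\cdot k|)^{-\theta},\qquad u\in\mathbb R^2 .
\]
They satisfy $W_u(Mk)=W_{Au}(k)$, and they increase when $u$ is
shortened. For $K=1,2,4,\dots$ let $\Pi_K$ be the restriction to the
\emph{shell} $K\le|k|<2K$.

We start in one dimension. Let $w(d)=(1+|cd+c'|)^{-s}$, where
$d\in\mathbb Z$ and $0<|c|\le1$. Since $1+|cd+c'|\ge|c|(1+|d+c'/c|)$, for
any interval $I$ of $|I|$ integers
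\begin{equation}\label{sum}
\sum_{d\in I}w(d)\le C|c|^{-s}|I|^{1-s}.
\end{equation}
It follows that the mean of $w$ over $I$ is at most $C\min_Iw$. Indeed,
if $2|c||I|\le\max_I(1+|cd+c'|)$, then $w$ varies on $I$ by a factor of
at most two, and otherwise (\ref{sum}) applies. Consequently the
Muckenhoupt constant
$\sup_I(\mathrm{mean}_I\,w)(\mathrm{mean}_I\,w^{-1/(p-1)})^{p-1}$ is at
most $C$; this is trivially true for $c=0$ too. By the theorem of Hunt,
Muckenhoupt and Wheeden \cite{HMW73}, convolution with the kernel $1/d$
($d\ne0$) is bounded on $\ell^p(w)$, with a bound depending only on $p$
and this constant.

Call a kernel \emph{standard} if it consists of the Fourier coefficients
of a function of norm at most one in $C^2[0,1]$. Two integrations by
parts show that it equals a bounded multiple of the kernel $1/d$ plus
$O((1+|d|)^{-2})$. A shift by $d$ has norm at most $(1+|d|)^\theta$ on
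$\ell^p(w)$, and $\theta<1$. So convolution with a standard kernel has
norm at most $C$ on $\ell^p(w)$.

Now let $v$ be supported in the shell $K$. We allow a complex angle
$\omega+\ii\tau$ in (\ref{V}), with $|\tau|\le1/(4\beta K)$. This moves
each $Mk$ by at most $2\beta K(e^{|\tau|}-1)\le1$. Let $d_k$ be a lattice
point nearest to $Mk$ at $\tau=0$. These points are distinct, and
$Mk=d_k+t_k$ with $t_k\in\mathbb C^2$, $|t_k|\le2$. In each coordinate
use the series
\[
e^{2\pi\ii tx}=\sum_{\nu\ge0}(t/2)^\nu\frac{(4\pi\ii x)^\nu}{\nu!}.
\]
The $C^2$ norm of $e^{\pi\ii j_1x}(4\pi\ii x)^\nu/\nu!$ is at most
$C\langle j\rangle^2(1+\nu)^2(4\pi)^\nu/\nu!$. We obtain
\begin{equation}\label{prod}
(V_jv)(l)=\langle j\rangle^{-3}\sum_{\nu=(\nu_1,\nu_2)}c_\nu
\sum_{d\in\mathbb Z^2}H'_\nu(l_1-d_1)H''_\nu(l_2-d_2)\,v_\nu(d).
\end{equation}
Here $\sum|c_\nu|\le C$, the kernels $H'_\nu,H''_\nu$ are standard,
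$|v_\nu(d_k)|\le|v(k)|$, and $v_\nu$ vanishes at all other points. For
$|u|\le1$ the restriction of $W_u^p$ to a row or column of the lattice is
a weight of the above type, and $W_u(d_k)\le2W_{Au}(k)$. Applying the
one-dimensional bound in each coordinate, we get
\begin{equation}\label{step}
\|W_uV_jv\|\le C\langle j\rangle^{-3}\|W_{Au}v\|,\qquad
|u|\le1,\quad|\tau|\le\frac1{4\beta K},
\end{equation}
where $A$ is taken at the real angle $\omega$. The choice $u=0$ gives the
unweighted bound. Complex angles will be needed only in the derivation of
(\ref{av}).

To a step from the shell $K$ to the shell $K'$ we assign the ratio
$\rho=K'/(\beta K)$. The step is a \emph{fall} if $\rho\le1/16$, a
\emph{rise} if $\rho\ge16$, and \emph{regular} otherwise. Falls and rises
spread the amplitude along rows and columns. To record this, for $v$
supported in $|k|<2K$ define the norm
\[
[v]_K=K^{1/p}\inf\bigl\{\|\chi_1\|+\|\chi_2\|:\
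|v(k)|\le\chi_1(k_1)+\chi_2(k_2)\bigr\},
\]
where $\chi_1,\chi_2$ are nonnegative sequences on $\mathbb Z$. Summation
along rows and columns, with (\ref{sum}) in the last case, gives
\begin{equation}\label{line}
\max|v|\le K^{-1/p}[v]_K,\qquad\|v\|\le C[v]_K,\qquad
\|W_uv\|\le\frac{C\,[v]_K}{\bigl(K\min(|u_1|,|u_2|)\bigr)^{\theta}} .
\end{equation}
The amplitude that $M$ brings within a distance of order $R\ge1$ from the
axes is measured by
\[
N_R(v)=\sum_{\mathbf e=(1,0),\,(0,1)}\|W_{A\mathbf e/R}\,v\| .
\]
Note that $N_R\le R^\theta N_1$. For $v$ supported in the shell $K$ we
claim that
\begin{align}
[\Pi_{K'}V_jv]_{K'}&\le C\rho^{1-\delta}N_{K'}(v)
&&\text{for a fall},\label{fall}\\
[\Pi_{K'}V_jv]_{K'}&\le C\rho^{-\delta}\|v\|
&&\text{for a rise}.\label{rise}
\end{align}

It is enough to treat one term $\nu$ of (\ref{prod}). Put $L=\beta K$. On
the support of $v_\nu$ we have $L/2\le\max(|d_1|,|d_2|)\le3L$. In a fall
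$|l|<2K'\le L/8$. For the part of $v_\nu$ with $|d_1|\ge L/2$ this gives
$|H'_\nu(l_1-d_1)|\le C/L$. Denoting this part again by $v_\nu$, we bound
its contribution, for all such $l$, by
\begin{equation}\label{chi}
\chi_2(l_2)=\frac CL\sum_{|d_1|\le3L}
\Bigl|\sum_{d_2}H''_\nu(l_2-d_2)v_\nu(d_1,d_2)\Bigr|,
\qquad|l_2|<2K' .
\end{equation}
In this range $(1+|l_2|/K')^{-\theta}\ge1/3$. The one-dimensional
weighted bound, followed by H\"older's inequality in $d_1$, yields
\[
\|\chi_2\|\le CL^{-1+\delta}\|W_{(0,1/K')}v_\nu\|
\le CL^{-1+\delta}N_{K'}(v).
\]
The remaining part has $|d_2|\ge L/2$ and gives $\chi_1$ in the same way.
Multiplication by $K'^{\,1/p}$ proves (\ref{fall}). We used only
$|l|<2K'$, so (\ref{fall}) with $K'=1$ also bounds $|(V_jv)(0)|$.

In a rise we split the values of $l$ instead. If $|l_1|\ge K'/2$, then
$|l_1-d_1|\ge K'/4$, and the majorant (\ref{chi}) holds for the whole of
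$v_\nu$ with $C/K'$ in place of $C/L$. The unweighted bound gives
$\|\chi_2\|\le CL^\delta\|v\|/K'$. The other points of the shell have
$|l_2|\ge K'/2$ and are treated symmetrically. This proves (\ref{rise}).

\section{Averaging over the rotation rate}

A \emph{run} of length $m\ge1$ starting from $K_1=K$ is an operator
\[
Y=\Pi_{K_m}V_{j_{m-1}}\Pi_{K_{m-1}}\cdots V_{j_1}\Pi_{K_1}
\]
in which all steps are regular. For each $l$ in the shell $K$ we shall
show that
\begin{equation}\label{av}
\int_0^{2\pi}N_1(Y\mathbf 1_l)\,d\omega
\le C^m(\beta^mK)^{-\theta}\prod_{i<m}\langle j_i\rangle^{-3}.
\end{equation}
The idea is that at each step the amplitudes vary with $\omega$ more
slowly than the weight does, so the weight can be averaged.

Fix a coordinate unit vector $\mathbf e$ and put
$\mathbf e_i=\beta^{-i}A^i\mathbf e$. Then
$\mathbf e_i\cdot k=|k|\cos(i\omega+\phi_k)$, where $\phi_k$ is the angle
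from $\mathbf e$ to $k$. The mean of $|\cos t'|^{-s}$ over
$|t'-t|\le\ell$ is at most $C(\min(\ell,1)+|\cos t|)^{-s}$. For
$\ell\le|\cos t|/2$ this holds pointwise. Otherwise it follows because
the integral over any interval of length $2\ell$ is at most
$C\max(\ell^{1-s},\ell)$. Therefore, for $i\ge1$ and
$1/(128|k|)\le\eta\le1$,
\begin{equation}\label{wav}
\frac1{2\eta}\int_{\omega'-\eta}^{\omega'+\eta}
W^p_{\beta\mathbf e_i(\omega)}(k)\,d\omega
\le C\beta^{-s}\,W^p_{\mathbf e_i(\omega')}(k).
\end{equation}

Let $v_1=\mathbf 1_l$ and $v_i=\Pi_{K_i}V_{j_{i-1}}v_{i-1}$. The shells
are finite and do not depend on the angle, so each $v_i(k)$ is an entire
$2\pi$-periodic function of it. Set
\[
\tau_i=\frac1{4\beta K_i},\qquad
\Phi_i=\sup_{|\tau|\le\tau_i}\int_0^{2\pi}
\bigl\|W_{\beta\mathbf e_{m-i+1}(\omega)}\,
v_i(\omega+\ii\tau)\bigr\|^p\,d\omega .
\]
Since $|\cos t|^{-s}$ is integrable, $\Phi_1\le C(\beta K)^{-s}$. For
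$i\ge2$ take $\eta=\tau_{i-1}/2$. Regularity gives
$K_i>\beta K_{i-1}/16\ge2K_{i-1}$, hence $\tau_i\le\eta$ and
$\eta K_i\ge1/128$. The function $|v_i(k)|^p$ is subharmonic. The mean
value inequality on a disc of radius $\eta$ gives, for $|\tau|\le\tau_i$,
\[
|v_i(\omega+\ii\tau,k)|^p\le\frac1{\pi\eta^2}
\int_{-2\eta}^{2\eta}d\tau'\int_{\omega-\eta}^{\omega+\eta}d\omega'\,
|v_i(\omega'+\ii\tau',k)|^p .
\]
Insert this into $\Phi_i$, integrate first over $\omega$ by (\ref{wav}),
and then apply (\ref{step}):
\[
\Phi_i\le C\beta^{-s}\sup_{|\tau'|\le\tau_{i-1}}\int_0^{2\pi}
\bigl\|W_{\mathbf e_{m-i+1}(\omega')}\,v_i(\omega'+\ii\tau')\bigr\|^p
d\omega'
\le C\beta^{-s}\langle j_{i-1}\rangle^{-3p}\,\Phi_{i-1}.
\]
Iteration up to $i=m$ and H\"older's inequality in $\omega$ prove
(\ref{av}).

We can now choose the exceptional set. Let $Z_{m,K}(\omega)$ be the sum
of $N_1(Y\mathbf 1_l)$ over all $l$ in the shell $K$ and all runs of
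length $m$ starting from it. A shell has at most $16K^2$ points, a
regular step has at most eight possible target shells, and
$\sum_j\langle j\rangle^{-3}<\infty$. Hence
$\int Z_{m,K}\,d\omega\le C_1^mK^2(\beta^mK)^{-\theta}$ with
$C_1=C_1(\delta)$. Given $0<\kappa\le1$, let $E$ be the set of angles at
which at least one of the inequalities
\begin{equation}\label{good}
Z_{m,K}(\omega)\le\kappa^{-1}(2C_1)^mK^{2+\delta}(\beta^mK)^{-\theta},
\qquad|\sin2m\omega|\ge2^{-m}\kappa
\end{equation}
fails for some $m,K$. By Chebyshev's inequality the first of them fails
on a set of measure at most $\kappa2^{-m}K^{-\delta}$. The second fails
on a set of measure at most $2\pi\kappa2^{-m}$. So the measure of $E$ is
at most $C\kappa$.

For $\omega\notin E$, every run, every $v$ supported in its first shell
and every $R\ge1$, we claim that
\begin{equation}\label{run}
N_R(Yv)\le C^m\kappa^{-1}r^{-1/2+3\delta}\,[v]_K,\qquad r=\beta^mK/R .
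\end{equation}
The uniformity in $v$ is essential: the input of a run will itself depend
on $\omega$.

For $r\le1$ the claim follows from the unweighted case of (\ref{step}).
For $r>1$ we combine two estimates. To get the first, start from the
vector $u=A\mathbf e/R$ and go backwards through the run by (\ref{step}),
shortening $u$ to unit length whenever it is longer. We arrive at
$u=\min(1,\beta^m/R)\,\mathbf e_m$. Both components of $\mathbf e_m$ are
at least $|\sin2m\omega|/2$ in modulus, so (\ref{line}) and (\ref{good})
give
\begin{equation}\label{first}
N_R(Yv)\le C^m\kappa^{-1}\min(K,r)^{-1+2\delta}\,[v]_K .
\end{equation}
To get the second, write $v=\sum v(l)\mathbf 1_l$:
\begin{equation}\label{second}
N_R(Yv)\le R^\theta Z_{m,K}\max|v|
\le C^m\kappa^{-1}K^{1+2\delta}r^{-1+2\delta}\,[v]_K .
\end{equation}
If $1<r\le K$, then (\ref{first}) implies (\ref{run}). If $r>K$, the
geometric mean of the two estimates contains the factor
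$K^{2\delta}r^{-1/2+\delta}\le r^{-1/2+3\delta}$, and (\ref{run}) follows
again.

\section{Spiraling and decay of correlations}\label{decay}

Let $\omega\notin E$, and let $P=\sum_K\Pi_K$ be the projection that
removes the mean value. For $n\ge1$ and any $j_1,\dots,j_n$ consider
\[
J=\bigl(V_{j_n}P\cdots V_{j_1}P\,\hat g\bigr)(0).
\]
We assume that $g$ is bounded and that
\[
\|g\|_*=\sup_{k\ne0}\,(1+|k_1|)(1+|k_2|)\,|\hat g(k)|<\infty .
\]
Integration by parts in each coordinate shows that smooth variables
qualify. In the shell $K$ one of $|k_1|,|k_2|$ is at least $K/2$, so
there
\[
|\hat g(k)|\le\frac{2\|g\|_*}K
\Bigl(\frac1{1+|k_1|}+\frac1{1+|k_2|}\Bigr).
\]
As $p>1$, it follows that $[\Pi_K\hat g]_K\le C\|g\|_*$.

Expand each $P$ in $J$ into shells; the expansions converge strongly in
$\ell^2$. For a sequence of shells $K_1,\dots,K_n$ put $K_{n+1}=1$ and
$\rho_i=K_{i+1}/(\beta K_i)$. The last step, which ends at $l=0$, is a
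fall. The sequence thus splits into runs, each followed by a fall or a
rise, and the lengths of the runs add up to $n$.

By (\ref{fall}) and (\ref{run}), a run of length $m$ followed by a fall
of ratio $\rho$ multiplies the norm $[\,\cdot\,]$ by at most
$C^m\kappa^{-1}\rho^{3/2-4\delta}$. Here we take $R=K'$ and use
$1/r\le16^m\rho$. By (\ref{rise}), (\ref{line}) and the unweighted case
of (\ref{step}), a run followed by a rise multiplies it by at most
$C^m\rho^{-\delta}$. The ratios of regular steps lie between $1/16$ and
$16$. In all, the contribution of the sequence to $|J|$ is at most
\[
\|g\|_*\,(C/\kappa)^n\prod_{i=1}^n
\rho_i^{3/2-5\delta}\,\min(\rho_i,\rho_i^{-1})^{\delta}.
\]
The product of the ratios telescopes:
$\prod\rho_i=\beta^{-n}/K_1\le\beta^{-n}$. The ratios determine the
shells, and each ratio lies in a fixed geometric progression with
quotient two. So the factors $\min(\rho_i,\rho_i^{-1})^\delta$ sum over
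all sequences to at most $C^n$. We conclude that
\begin{equation}\label{J}
|J|\le\|g\|_*\,q^n,\qquad q=C_0\,\kappa^{-1}\beta^{-3/2+5\delta},
\end{equation}
with $C_0=C_0(\delta)\ge1$. Choose $\kappa=C_0\beta^{\alpha-3/2+5\delta}$,
so that $q=\beta^{-\alpha}$. Since $\varepsilon=6\delta$, for large
$\sigma$ we have $\kappa\le1$, and the measure of $E$ is at most
$C\kappa\le\beta^{\alpha-3/2+\varepsilon}$, as required.

It remains to express the correlations through quantities of the type
$J$. Constants are invariant under $U$. For any bounded $G$ this gives,
by induction,
\[
PU^n\hat G=P(UP)^n\hat G,\qquad
\int_QG\circ T^n\,d\mathbf x=\sum_{i=0}^n\bigl((UP)^i\hat G\bigr)(0).
\]
The Ces\`aro means of these integrals tend to $\mu(G)$, because $\mu$ is
ergodic and equivalent to the Lebesgue measure. Hence
\begin{equation}\label{mu}
\mu(G)=\sum_{i\ge0}\bigl((UP)^i\hat G\bigr)(0)
\end{equation}
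whenever the series converges. In particular, by (\ref{J}),
\begin{equation}\label{mean}
\Bigl|\mu(g)-\int_Qg\,d\mathbf x\Bigr|\le2q\,\|g\|_* .
\end{equation}

A smooth $f$ extends to a smooth function of period two in each
coordinate. On $Q$ it therefore has the form
$f=\sum_jf_j\langle j\rangle^{-7}e^{\pi\ii j\cdot\mathbf x}$ with
$\sum|f_j|<\infty$. Split $g\circ T^{n-1}$ into its Lebesgue mean and a
remainder $\tilde g$, whose Fourier coefficients are
$P(UP)^{n-1}\hat g$. Applying (\ref{mu}) to $g$ and to
$f\cdot\tilde g\circ T$, we find
\begin{equation}\label{B}
B_{fg}(n)=\sum_{i\ge0}\sum_jf_j
\bigl((UP)^iV_jP(UP)^{n-1}\hat g\bigr)(0)
-\mu(f)\sum_{i\ge n}\bigl((UP)^i\hat g\bigr)(0).
\end{equation}
By (\ref{J}) all these series converge absolutely, and
\[
|B_{fg}(n)|\le2\Bigl(\sum_j|f_j|+\sup_Q|f|\Bigr)\|g\|_*\,
e^{-\alpha\sigma n}.
\]
This completes the proof of the theorem.

\section{Spiraling and the integral rate of mixing}\label{integral}

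Keep $\omega\notin E$ and take $f=g=X=x-1/2$. By (\ref{mean}) and
(\ref{main}),
\[
\mu(X)=O(q),\qquad B_{xx}(0)=\tfrac1{12}+O(q),\qquad
\sum_{n\ge2}|B_{xx}(n)|=O(q^2).
\]
For $n=1$ everything in (\ref{B}) is $O(q^2)$ except the term $i=0$ of
the first sum. That term is an elementary integral. Integrating over $y$,
and then by parts over $x$, and using $\psi_3(0)=0$, we get
\begin{equation}\label{one}
\int_QX\,\psi_1(ax+by)\,dx\,dy=\frac{D(a,b)}{12ab}
-\frac{\psi_4(a+b)-\psi_4(a)-\psi_4(b)+\psi_4(0)}{a^2b},
\end{equation}
where
\[
D(a,b)=6\bigl[\psi_3(a+b)-\psi_3(a)+\psi_3(b)\bigr],\qquad
6\psi_3(t)=\{t\}\bigl(\{t\}-\tfrac12\bigr)\bigl(\{t\}-1\bigr).
\]
Condition (\ref{good}) with $m=1$ gives $|ab|\ge\kappa\beta^2/4$ and
$|a|\ge\kappa\beta/4$. Since $\kappa^{-1}\beta^{-3/2}\le q$, the two terms
on the right of (\ref{one}) are $O(q)$ and $O(q^2)$. Substitution into
(\ref{gam}) yields
\begin{equation}\label{gamma}
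e^{-\gamma}=\frac{2\,|D(a,b)|}{|\sin2\omega|}\,e^{-2\sigma}
+O(e^{-2\alpha\sigma}),\qquad\omega\notin E .
\end{equation}
Exchange of the coordinates gives the same formula for the variable $y$,
with $D(a,-b)$.

For most angles the first term dominates. Indeed, for integer $k\ne0$ the
mean of $e^{2\pi\ii(k_1a+k_2b)}$ over $\omega$ is the Bessel function
$J_0(2\pi\beta|k|)$, which tends to zero. So $(a,b)$ becomes uniformly
distributed modulo one as $\sigma\to\infty$. The function $D$ is
continuous and periodic, and it is a nonzero polynomial on each of the
triangles $\{a\}+\{b\}<1$ and $\{a\}+\{b\}>1$. Its zero set thus has zero
area. Since $\alpha>1$, we obtain
\begin{equation}
\gamma-2\sigma-\ln\frac{|\sin2\omega|}{2|D(a,b)|}\to0,\qquad
\frac\gamma\sigma\to2\qquad(\sigma\to\infty),
\end{equation}
both in measure with respect to $\omega$. In comparison with
(\ref{slow}), a typical rotation at least doubles the integral rate in
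the leading order.

\section{Spiraling and the amplitude of response}\label{response}

Following \cite{E04}, perturb the coefficient $a$ in the first row of
$A$. The response amplitude $\Delta(\mathbf x)$ is the distance between
the perturbed and unperturbed trajectories, divided by $\beta^n$ and by
the size of the perturbation. We let the perturbation tend to zero first,
and then let $n\to\infty$.

In the coordinate $z=x+\ii y$ the matrix $A$ acts as multiplication by
$\lambda=\beta e^{-\ii\omega}$. Almost every trajectory avoids the
discontinuities. Along it the derivative $\zeta_n$ of $z_n$ with respect
to the perturbation obeys $\zeta_{n+1}=\lambda\zeta_n+x_n$, $\zeta_0=0$.
Thus
\[
\beta\Delta=|x+\xi|,\qquad\xi=\sum_{n\ge1}\lambda^{-n}x_n,\qquad
|\xi|\le2/\beta .
\]
The nonnegative difference $|x+\xi|-x-\mathrm{Re}\,\xi$ is at most
$|\xi|^2/x$ for $x\ge4/\beta$, and at most $2|\xi|$ always. It is
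therefore $O(\beta^{-2}g)$ with $g=1/(x+\beta^{-1})$. We have
$\|g\|_*=O(\beta)$, so for $\omega\notin E$ the estimate (\ref{mean})
gives $\beta^{-2}\mu(g)=O(\beta^{-2}\ln\beta+q/\beta)=O(q)$. By
invariance of $\mu$,
$\mu(x+\mathrm{Re}\,\xi)=\mu(x)\,\mathrm{Re}\,(1-\lambda^{-1})^{-1}$, and
$\mu(x)=1/2+O(q)$. Consequently
\begin{equation}
\overline\Delta=\mu(\Delta)=\tfrac12e^{-\sigma}
\bigl[1+e^{-\sigma}\cos\omega+O(e^{-\alpha\sigma})\bigr],
\qquad\omega\notin E .
\end{equation}
A perturbation of $b$ in the first row replaces $x_n$ by $y_n$ and leads
to the same result. The term with $\cos\omega$ decreases on $[0,\pi]$, in
agreement with the trend reported in \cite{E04}. It is of larger order
than the error precisely because $\alpha>1$.

\section{Range of validity}

Our results concern strong stretching. We have not evaluated the
threshold for $\sigma$, and the proof does not cover the values
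$\sigma=0.25$ and $0.5$ for which the response was computed in
\cite{E04}. The coefficient $2$ for the integral rate is exact. The
coefficient $3/2$ for the decay rate is a lower bound, set by the
geometric mean of (\ref{first}) and (\ref{second}). Whether
$\Gamma/\sigma$ also tends to $2$ for typical $\omega$ remains open.

\end{document}
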